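\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rel}{\overline{\Omega}}
\newcommand{\oim}{\omega_{\rm im}}
\newcommand{\ore}{\omega_{\rm re}}

\begin{document}

\title[Extension of Lagrangian distributions]{Extension of Lagrangian distributions on $-2$-shifted symplectic derived schemes by completing a square}
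\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of a theorem of Borisov, Katzarkov, Sheshmani and Yau: on the dg $C^\infty$-manifold underlying a $-2$-shifted symplectic derived scheme, whose space of classical points is Hausdorff and second countable, the sheaf of negative definite, purely derived Lagrangian foliations is soft. The isotropy equation is solved by completing a square, after which a section is extended by multiplying its parameters by a cut-off function.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background} A $-2$-shifted symplectic structure, in the sense of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}, puts a complex quadratic form on each obstruction space of a derived scheme. Borisov and Joyce \cite{BoJ} obtained virtual classes by discarding a real, negative definite half of these spaces. They suggested that this should be a Lagrangian fibration for the imaginary part of the symplectic form. The corresponding global distribution was constructed by Borisov, Katzarkov, Sheshmani and Yau \cite{BKSY}.

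\subsection*{Main result} We give a new proof of the main theorem of \cite{BKSY} (Thm.\@ \ref{Main} below).

\begin{theo}
Let $\omega$ be a $-2$-shifted symplectic structure on a derived scheme $\mathbb S$ over $\CC$, and let $\ore$, $\oim$ be its real and imaginary parts on the underlying dg manifold $\mathbb M$. If the space $\cM$ of classical points is Hausdorff and second countable, then the sheaf of purely derived foliations, Lagrangian for $\oim$ and negative definite for $\ore$, is soft. In particular it has a global section.
\end{theo}

There are two steps. The first does not involve the symplectic form: over the whole of a chart at once, the distribution is represented by a sub-bundle (Prop.\@ \ref{Strict}). For the second we observe that on a Darboux chart the isotropy condition, with all of its higher terms, is \emph{one scalar quadratic equation} for formal power series. Completing the square makes it linear. Sections are then parametrized by triples of series $(b,c,e)$, where $c,e$ are free and $b$ lies in a convex set containing $0$ (Prop.\@ \ref{Param}). Such a triple can be multiplied by a cut-off function.

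\subsection*{Applications} Pantev \cite{P14} observed that a Lagrangian distribution leads to a shifted potential. In \cite{BKSY2} the theorem is used to obtain global potentials for moduli of sheaves on Calabi--Yau four-folds. Our argument uses $\mathbb S$ only through its holomorphic Darboux charts. Karpov \cite{Karpov} has recently constructed such charts for derived complex-analytic spaces as well.

\subsection*{Previous results} The only earlier proof known to us is that of \cite{BKSY}, \S\S3--4. It removes the isotropic structure by a chain of local normal forms, which ends with a sub-bundle where $\oim$ vanishes identically. It then has to show that interpolation of such sub-bundles preserves the foliation property and equivalence classes, and to patch the normal forms along a good coordinate system. Here the isotropic structure is kept as a free parameter, and so it never has to be removed. Nothing is interpolated, and no normal forms are patched.

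We take from \cite{BKSY} the reduction to a local extension problem and two observations behind Cor.\@ \ref{Criterion}: a derived foliation is injective on the cohomology of fibres, and the Lagrangian property is then independent of the isotropic structure. The use of negativity to make cut-off functions available goes back to \cite{BoJ}. As in both papers, we start from the Darboux theorem of Brav, Bussi and Joyce \cite{BBJ}. The filtered language is that of To\"en and Vezzosi \cite{TV}. We also use the classical lemmas of Borel, Hadamard and Finsler.

\subsection*{Contents of the paper} Section \ref{SecDef} contains the definitions. Sections \ref{SecStrict} and \ref{SecDarboux} carry out the two steps, and Section \ref{SecGlobal} passes from charts to $\cM$.

\subsection*{Notation} Algebras are graded commutative. We write $\TT$ for the tangent complex, and $N|_p$ for the derived fibre of a module $N$ at a classical point $p$. A dot denotes the standard \emph{bilinear} pairing on $\RR^n$ or $\CC^n$. For a formal power series $f$, the homogeneous part of order $k$ is $f_k$.

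\section{Integrable and Lagrangian distributions}\label{SecDef}

This section fixes the meaning of the terms in the theorem. It contains nothing new.

\subsection{Charts and filtered algebras}

A \emph{chart} is an open set $V\subseteq\RR^N$, with coordinates $x_i$, and a sheaf $(\cA,\delta)$ of dg algebras on it, freely generated over $\cA^0=C^\infty_V$ by finitely many elements of negative degree. We denote the generators of degree $-1$ by $y_j$ and put $s_j=\delta y_j$. The classical points form the set $X=\{s=0\}$. Since $\cA$ is acyclic outside $X$, we may always \emph{shrink} $V$, i.e.\@ replace it by a neighbourhood of $X$. A chart is \emph{minimal at $p\in X$} if $\TT|_p$ has zero differential. The dg manifold $\mathbb M$ is glued from the charts obtained by taking real and imaginary parts of coordinates and generators on $\mathbb S$.

The de Rham algebra $\Omega$ of a chart will be graded by total degree, with differential $D=\delta+d$. It is filtered by weight, $F^k\Omega$ consisting of forms with at least $k$ de Rham differentials, and we complete it for this filtration. Thus $dx_i$ has degree $1$, the elements $v_j:=dy_j$ have degree $0$, and the de Rham differentials of the other generators have negative degree. A homotopically closed $2$-form of degree $-2$ is a cocycle of total degree $0$ in $F^2\Omega$. A \emph{weak equivalence} of complete filtered algebras is a morphism that is a quasi-isomorphism on each $\gr^k$.

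\begin{definition}
An \emph{integrable distribution} is a morphism $\Omega\to C=F^0C$ of sheaves of complete filtered dg algebras, such that $\gr^1C$ is a perfect $\cA$-module and the natural maps $\operatorname{Sym}^k_{\cA}\gr^1C\to\gr^kC$, $k\geq0$, from the derived symmetric powers are quasi-isomorphisms. We write $\gr^1C=\cL^\vee[-1]$, so that $\gr^1\Omega\to\gr^1C$ is dual to the \emph{anchor} $\cL\to\TT$. The distribution is
\begin{itemize}
\item \emph{strict}, if $C$ is the quotient of $\Omega$ by an ideal that is stable under $\delta$ and $d$, and is generated by a direct summand of the graded module of $1$-forms;
\item a \emph{derived foliation}, if each $p$ has a chart, minimal at $p$, on which $C$ is weakly equivalent under $\Omega$ to a strict distribution;
\item \emph{purely derived}, if $H^{\leq0}(\cL|_p)=0$ for all $p$.
\end{itemize}
\end{definition}

In \cite{BKSY} this is phrased in terms of graded mixed algebras $\Lambda=\bigoplus\Lambda^k$. The translation is $C=\prod\Lambda^k[-2k]$, with the sum of the two differentials. This functor is a symmetric monoidal equivalence between the homotopy theories of graded mixed complexes and of complete filtered complexes (\cite{TV} Prop.\@ 1.3.1, \cite{Pavia} Thm.\@ 2.3.1 and Porism 2.3.19). The negative cyclic complex of weight $2$ becomes a shift of $F^2C$.

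Two standard facts will be used without comment. Our sheaves on $V$ are $C^\infty_V$-modules, so taking sections is exact. By Nakayama's lemma, a perfect module is equivalent near $p$ to one freely generated by a basis of the cohomology of its fibre. Hence quasi-isomorphisms of perfect modules, and vanishing of cohomology above a given degree, can be tested on fibres.

\subsection{The sheaf of Lagrangian distributions}

\begin{definition}
An \emph{isotropic structure} on $C$ is an element $\lambda\in F^2C$ of degree $-1$ with $D\lambda=\oim$. It is \emph{Lagrangian} if the induced map $\operatorname{cone}(\cL\to\TT)\to\cL^\vee[-2]$ is a quasi-isomorphism. The distribution is \emph{negative definite} if $\ore$ is negative definite on every $H^1(\cL|_p)$.

For an open $U\subseteq\cM$, let $\fL(U)$ be the set of equivalence classes of pairs $(C,\lambda)$ over $U$, where $C$ is a negative definite, purely derived foliation and $\lambda$ is Lagrangian. On a chart, equivalence is generated by weak equivalences under $\Omega$ and by adding coboundaries of $F^2C$ to $\lambda$. In general, pairs and their equivalences are given on an atlas and glued up to coherent homotopy.
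\end{definition}

Gluing two objects along their common domain, or a sequence of objects on increasing domains, involves no cocycle condition. So we have:
\begin{itemize}
\item[(G1)] elements of $\fL(U)$ and $\fL(U')$ that agree on $U\cap U'$ are restrictions of an element of $\fL(U\cup U')$;
\item[(G2)] for $U_0\subseteq U_1\subseteq\dots$, a compatible sequence of elements of $\fL(U_i)$ comes from an element of $\fL(\bigcup U_i)$.
\end{itemize}
On a metrizable space a section of a sheaf over a closed set $K$ is the germ of a section near $K$ (\cite{God} \S II.3.3). So $\fL$ is \emph{soft} if every section defined near a closed set $K$ agrees near $K$ with a global section.

\begin{remark}
In \cite{BKSY}, \S\S1.2--1.3, distributions, equivalences and gluing data are written using chosen representatives in the model category of graded mixed algebras. We work in the homotopy theory that they represent, as do \cite{TV} and \cite{BKSY2}. By Prop.\@ \ref{Strict}, every section of $\fL$ has a strict representative on every chart.

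As in \cite{BKSY}, \S2.3, a section is the class of a coherently glued object, which is more than a compatible family of local classes. The wording of the theorem presupposes that the sets $\fL(U)$ form a sheaf. We prove the extension property directly for these sets, and we neither use nor reprove the uniqueness part of the sheaf axiom.
\end{remark}

\section{Strictification of purely derived foliations}\label{SecStrict}

In this section we show that a distribution is a sub-bundle as soon as its anchor satisfies, at every classical point $p$, the condition
\begin{equation}\label{Star}
H^{\leq0}(\cL|_p)=0,\qquad H^1(\cL|_p)\hookrightarrow H^1(\TT|_p),\qquad H^{\geq2}(\cL|_p)\overset{\cong}\longrightarrow H^{\geq2}(\TT|_p).
\end{equation}

\begin{example}\label{ExSub}
The algebra $\rel:=\Omega/(dx)$ lies in degrees $\leq0$, and its part of degree $0$ is $\cA^0[[v]]$. Therefore all elements of $\cA^0[[v]]$ are closed, and $D$ is linear over them. Regard $v$ as the fibre coordinates on a trivial bundle over $V$, and let $E$ be a sub-bundle. Let $C_E$ be the quotient of $\rel$ by the linear forms in $v$ that vanish on $E$. Both $\delta$ and $d$ annihilate these forms in $\rel$, so $C_E$ is a strict distribution.
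\end{example}

For a family $g$ of cocycles in $F^1R$, where $R$ is $\Omega$ or $\rel$, let $R\langle g\rangle$ be the complete Koszul algebra obtained by freely adjoining primitives of $g$ in weight $1$. A morphism $R\langle g\rangle\to C$ under $R$ is a choice of primitives of $g$ in $F^1C$. Adding coboundaries of $F^1R$ to $g$ gives an isomorphic algebra. If $g$ is locally part of a basis of the $1$-forms, then $R\langle g\rangle\to R/(g)$ is a weak equivalence.

\begin{proposition}\label{Strict}
On any chart, an integrable distribution $C$ satisfying \eqref{Star} is equivalent to some $C_E$, after shrinking $V$.
\end{proposition}

\begin{proof}
\emph{Eliminating $dx$.} By \eqref{Star} the module $\gr^1C$ has no cohomology in positive degrees, and so neither do its symmetric powers $\gr^kC$. Solving weight by weight and using completeness, we find primitives in $F^1C$ of the degree $1$ cocycles $dx_i$. This gives $\Omega\langle dx\rangle\to C$. After a homotopy push-out along the weak equivalence $\Omega\langle dx\rangle\to\rel$, we may assume that $C$ is an $\rel$-algebra.

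\emph{Finding the equations.} Let $Q$ be the homotopy kernel of $\gr^1\rel\to\gr^1C$. At $p$ this map is dual to a lift $\cL|_p\to(\TT|_p)^{\geq1}$ of the anchor. By \eqref{Star} the lift is injective on $H^1$ and bijective on all other cohomology groups. So $Q|_p$ has cohomology only in degree $0$, and it injects into $H^0(\gr^1\rel|_p)$.

It follows that $H^0(Q)$ is a locally free module of bounded rank over $\cA^0/(s)$. After shrinking $V$, it is the restriction of a vector bundle $P$. (Write it as the image of an idempotent matrix, lift the entries to $\cA^0$, and take the spectral projector for the eigenvalues near $1$.) Choosing cocycle representatives, we get a quasi-isomorphism $\cA\otimes P\to Q$. In other words, we have $\cA^0$-linear maps
\[
g_1\colon P\to(\gr^1\rel)^0=\textstyle\bigoplus_j\cA^0v_j,\qquad \eta_1\colon P\to (F^1C)^{-1},
\]
with $g_1\equiv D\eta_1$ modulo $F^2C$, that induce $\operatorname{cone}(\cA\otimes P\to\gr^1\rel)\simeq\gr^1C$. The map $g_1$ is injective at the points of $X$.

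Since $H^1(Q)=0$, the map $H^0(\gr^k\rel)\to H^0(\gr^kC)$ is onto for $k=1$. It is then onto for all $k$, because $H^0$ commutes with symmetric powers of modules without positive cohomology. Suppose that
\[
g_1+\dots+g_{k-1}-D(\eta_1+\dots+\eta_{k-1})
\]
takes values in $F^kC$. Its values are cocycles of degree $0$. So we can move it into $F^{k+1}C$ by adding $g_k-D\eta_k$, with $g_k$ homogeneous of order $k$ in $v$ and $\eta_k\colon P\to F^kC$. In the limit we get $g=\sum g_k\colon P\to\cA^0[[v]]$ and a primitive $\sum\eta_k$ of $g$ in $F^1C$. The resulting morphism $\rel\langle g\rangle\to C$ is a quasi-isomorphism on $\gr^0$ and $\gr^1$, and hence a weak equivalence.

\emph{Making the equations linear.} Write $g=\sum_jG_j(x,v)v_j$. By Borel's lemma the $P^\vee$-valued series $G_j$ are the Taylor series along $v=0$ of smooth functions of $(x,v)$, which we also call $G_j$. By Hadamard's lemma
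\[
G_j(x,v)=G_j(x,-s(x))+\textstyle\sum_l(s_l+v_l)\,G_{jl}(x,v)
\]
with smooth $G_{jl}$. Pass back to Taylor series. As $Dy_l=s_l+v_l$, we obtain
\[
g=g'+D\Big(\sum_{j,l}y_lG_{jl}v_j\Big),\qquad g':=\sum_jG_j(x,-s(x))\,v_j .
\]
The map $g'$ is linear in $v$ and equals $g_1$ at the points of $X$. After shrinking $V$ it is fibrewise injective, and its zeros form a sub-bundle $E$. Then $C\simeq\rel\langle g\rangle\cong\rel\langle g'\rangle\simeq C_E$.
\end{proof}

As a consequence, membership in $\fL$ is a pointwise condition.

\begin{corollary}\label{Criterion}
A distribution with an isotropic structure defines a section of $\fL$ if and only if, at every $p$, condition \eqref{Star} holds and $H^1(\cL|_p)$ is a half-dimensional subspace of $H^1(\TT|_p)$ on which $\ore$ is negative definite.
\end{corollary}

\begin{proof}
Either side implies that $H^*(\cL|_p)\to H^*(\TT|_p)$ is injective. For a derived foliation this is because, on a minimal chart, $\cL|_p$ is a sub-complex of a complex with zero differential. Given injectivity, the map $H^*(\TT|_p)\to H^*(\cL^\vee[-2]|_p)$ is onto, and its kernel is the $\oim$-orthogonal of $H^*(\cL|_p)$. So the Lagrangian condition says that the isotropic subspace $H^*(\cL|_p)$ equals its orthogonal. Now $H^*(\TT|_p)$ lies in degrees $0,1,2$, and $H^0$ is paired with $H^2$. When $H^{\leq0}(\cL|_p)=0$, the condition therefore says that $H^2(\cL|_p)=H^2(\TT|_p)$ and that $H^1(\cL|_p)$ is half-dimensional. Finally, a distribution satisfying \eqref{Star} is a derived foliation, by Prop.\@ \ref{Strict} applied to minimal charts.
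\end{proof}

\section{Lagrangian distributions on Darboux charts}\label{SecDarboux}

In this section we solve the isotropy equation. A \emph{Darboux chart} is given by an open $V\subseteq\CC^m$ and a holomorphic $s\colon V\to\CC^n$ with $s\cdot s=0$. Let $J$ be the Jacobian matrix of $s$. The algebra $\cA$ is generated by the real and imaginary parts of $y=(y_1,\dots,y_n)$ in degree $-1$ and of $z=(z_1,\dots,z_m)$ in degree $-2$, and
\[
\delta y=s,\qquad\delta z=2J^\top y,\qquad\omega=dx\cdot dz+dy\cdot dy .
\]
By \cite{BBJ} Thm.\@ 5.18 (see also \cite{BoJ} \S2.3), every $p\in\cM$ has a neighbourhood on which $(\mathbb M,\omega)$ is equivalent to a Darboux chart, and this chart can be chosen minimal at $p$. The charts of \cite{BBJ} are \'etale, hence locally open embeddings for the analytic topology.

Differentiating $s\cdot s=0$ twice gives
\begin{equation}\label{Null}
J^\top J=0\quad\text{on }X.
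\end{equation}
Up to constant factors, $\TT|_p$ is the complex $\CC^m\xrightarrow{J}\CC^n\xrightarrow{J^\top}\CC^m$, and $\omega$ induces the dot product on $H^1(\TT|_p)$. If $\beta$ is the real rank of $J$ at $p$, then $\dim_\RR H^1(\TT|_p)=2(n-\beta)$.

It will be convenient to allow non-linear sub-bundles.

\begin{example}
Let $E$ be a real vector bundle on $V$ with fibre coordinates $u$. By a \emph{series} we mean a formal power series in $u$, with smooth coefficients and no constant term. Let $\Phi$ be a $\CC^n$-valued series, and put $w=dz$. Substituting $dy=\Phi(u)$ in $\rel$ we obtain an integrable distribution
\[
C_\Phi=\cA[[u,w]],\qquad Dy=s+\Phi,\quad Dz=2J^\top y+w,\quad Dw=-2J^\top\Phi,
\]
where $u,w$ have weight $1$ and $D$ is linear over $\cA^0[[u]]$. Here $\cL|_p$ is the complex $J^\top\Phi_1\colon E|_p\to\CC^m$ in degrees $1,2$, and the anchor is $(\Phi_1,\id)$. A formal change of the coordinates $u$ gives an isomorphic distribution. If $\Phi$ is the inclusion of a sub-bundle, then $C_\Phi=C_E$.
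\end{example}

An element of degree $-1$ in $F^2C_\Phi$ is linear in $y$ and $w$. So it has the form
\begin{equation}\label{Lambda}
\lambda=\Im(2c\cdot y-e\cdot w),
\end{equation}
where $c$ and $e$ are series with values in $\CC^n$ and $\CC^m$, and $c_1=0$. The equation $\oim=D\lambda$ reads
\[
\Im(\Phi\cdot\Phi)=2\Im\big(c\cdot s+(c+Je)\cdot\Phi\big).
\]
We complete the square. With
\[
\Psi:=\Phi-c-Je,\qquad r:=\Im\big(2c\cdot s+(c+Je)\cdot(c+Je)\big)
\]
the equation becomes
\begin{equation}\label{Square}
\Im(\Psi\cdot\Psi)=r .
\end{equation}
The series $r$ depends only on $(c,e)$ and starts in order $2$. By Euler's identity
\[
r=2\,r^\sharp\cdot u,\qquad\text{where}\quad r^\sharp:=\sum_{k\geq2}\frac1{2k}\nabla_u r_k .
\]
At the points of $X$, where $s=0$ and \eqref{Null} holds, we have two simplifications:
\begin{itemize}
\item[(a)] $r_2=0$, and so $r^\sharp$ has no linear term;
\item[(b)] since $\Phi_1=\Psi_1+Je_1$, we have $J^\top\Phi_1=J^\top\Psi_1$, and the anchor induces the same map on cohomology as $(\Psi_1,\id)$.
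\end{itemize}

\begin{definition}
An \emph{admissible triple} $(b,c,e)$ consists of series in $u\in\RR^n$, with values in $\RR^n$, $\CC^n$ and $\CC^m$ respectively, such that
\[
c_1=0,\qquad b\cdot u=0,\qquad \|b_1\|<1\ \text{ at the points of }X,
\]
where $\|\cdot\|$ is the operator norm. Its associated pair is $(C_\Phi,\lambda)$, with $\lambda$ given by \eqref{Lambda} and
\begin{equation}\label{Formula}
\Phi=iu+b+r^\sharp+c+Je .
\end{equation}
\end{definition}

\begin{proposition}\label{Param}
On a Darboux chart every admissible triple defines an element of $\fL(X)$. Conversely, every element of $\fL(X)$ comes from an admissible triple, after shrinking $V$.
\end{proposition}

\begin{proof}
For an admissible triple $\Psi=iu+b+r^\sharp$, so $\Im(\Psi\cdot\Psi)=2(b+r^\sharp)\cdot u=r$. Thus $\lambda$ is an isotropic structure. We check the conditions of Cor.\@ \ref{Criterion} at $p\in X$. By (a), $\Psi_1=i+b_1$. Its image $N\subseteq\CC^n$ has real dimension $n$. The imaginary part of the dot product vanishes on $N$, and the real part $|b_1u|^2-|u|^2$ is negative definite. By \eqref{Null} the dot product vanishes on $\im J$, so $N\cap\im J=0$. Taking orthogonals for the imaginary part gives $N+\ker J^\top=\CC^n$. Hence $J^\top N=\im J^\top$, and $N\cap\ker J^\top$ has dimension $n-\beta$ and injects into $H^1(\TT|_p)$. By (b), these are the required conditions.

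Conversely, by Cor.\@ \ref{Criterion} and Prop.\@ \ref{Strict}, any element of $\fL(X)$ is represented by some $(C_\Phi,\lambda)$, with $\lambda$ as in \eqref{Lambda}. At $p\in X$ the map $J^\top\Phi_1$ has image $\im J^\top$ and a kernel of dimension $n-\beta$. So $E$ has rank $n$. By (b), the form $\Re(\Psi_1\cdot\Psi_1)$ is negative definite on this kernel.

We make it negative definite on all of $E|_p$. For $\tau\in\cA^0$, add to $\lambda$ the coboundary
\[
D\Big(\frac\tau4\Im(\overline w\cdot w)\Big)=-\tau\Im\big(\overline{J^\top\Phi}\cdot w\big).
\]
This replaces $e$ by $e+\tau\overline{J^\top\Phi}$ and $\Psi$ by $\Psi-\tau J\overline{J^\top\Phi}$. By \eqref{Null} and (b), on $X$ the form $\Psi_1\cdot\Psi_1$ is replaced by
\[
\Psi_1\cdot\Psi_1-2\tau\,|J^\top\Phi_1|^2 .
\]
The unit vectors of $E|_p$ on which $\Re(\Psi_1\cdot\Psi_1)\geq0$ form a compact set, and $J^\top\Phi_1$ has no zeros on it. So the new form has negative definite real part once $\tau(p)$ is large (this is Finsler's lemma). A value that works at $p$ works at nearby points of $X$, and so does any larger value. A partition of unity now gives a function $\tau$ that works on all of $X$.

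We thus have $|\Re\Psi_1|<|\Im\Psi_1|$ on non-zero vectors over $X$. Hence $\Im\Psi_1\colon E\to\RR^n$ is invertible after shrinking $V$, and we can take $\Im\Psi$ as the formal coordinate $u$. Then $\Psi=iu+\psi$, where $\psi$ is real and $\|\psi_1\|<1$ on $X$. Equation \eqref{Square} says that $2\psi\cdot u=r$. So $b:=\psi-r^\sharp$ satisfies $b\cdot u=0$, and $b_1=\psi_1$ on $X$ by (a). The triple $(b,c,e)$ is admissible and \eqref{Formula} holds.
\end{proof}

\begin{corollary}\label{Local}
On a Darboux chart, let $K\subseteq U\subseteq X$ with $K$ compact and $U$ open. Every element of $\fL(U)$ agrees near $K$ with an element of $\fL(X)$.
\end{corollary}

\begin{proof}
Represent it by an admissible triple $(b,c,e)$ on an open $V'\subseteq V$ with $V'\cap X=U$. Let $\rho\colon V\to[0,1]$ be smooth, compactly supported in $V'$ and equal to $1$ near $K$. Then $(\rho b,\rho c,\rho e)$, extended by zero, is an admissible triple on $V$.
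\end{proof}

\section{Global Lagrangian distributions}\label{SecGlobal}

What remains is the usual argument that softness is a local property (cf.\@ \cite{God} \S II.3.4). We write it out to show that (G1) and (G2) are enough.

\begin{theorem}\label{Main}
Let $(\mathbb S,\omega)$ be a $-2$-shifted symplectic derived scheme over $\CC$, whose space $\cM$ of classical points is Hausdorff and second countable. Then $\fL$ is soft. In particular $\fL(\cM)\neq\emptyset$.
\end{theorem}

\begin{proof}
The space $\cM$ is also locally compact, and hence metrizable. Choose compact sets $K_1,K_2,\dots$, each inside a Darboux chart, whose interiors cover $\cM$. Let $\sigma_0$ be a section defined near a closed set $K$, and let $Z_0$ be a closed neighbourhood of $K$ inside its domain. Put $Z_i=Z_{i-1}\cup K_i$.

Suppose that $\sigma_{i-1}$ is defined near $Z_{i-1}$. By Cor.\@ \ref{Local} there is a section $\sigma'$ near $K_i$ that agrees with $\sigma_{i-1}$ on an open neighbourhood $O$ of $Z_{i-1}\cap K_i$. The closed sets $Z_{i-1}\setminus O$ and $K_i\setminus O$ are disjoint. Choose disjoint open neighbourhoods $O'$ and $O''$ of them, inside the domains of $\sigma_{i-1}$ and $\sigma'$ respectively. By (G1), $\sigma_{i-1}|_{O\cup O'}$ and $\sigma'|_{O\cup O''}$ glue to a section $\sigma_i$ near $Z_i$, which agrees with $\sigma_{i-1}$ near $Z_{i-1}$.

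By (G2), the restrictions of the $\sigma_i$ to the interiors of the $Z_i$ come from a global section. It agrees with $\sigma_0$ near $K$. Taking $K=\emptyset$ gives the last claim.
\end{proof}

\begin{remark}
The theorem also holds if one records only the distribution $C$, and asks that a Lagrangian structure exist locally. Indeed, $D$ is $\cA^0$-linear on $C_E$, so local solutions of $D\lambda=\oim$ can be combined by a partition of unity. Hence Cor.\@ \ref{Local} still applies, and the proof above is unchanged.
\end{remark}

\end{document}
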